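\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[On Hopf subalgebras and normal subgroups]{On Hopf subalgebras and normal subgroups in symmetric tensor categories}
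\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two basic theorems on affine group schemes do not extend to arbitrary pretannakian categories. In the Delannoy category, over any field, we exhibit a finitely generated commutative and cocommutative Hopf algebra which is not flat over one of its Hopf subalgebras, and a closed subgroup of a commutative affine group scheme which is not the kernel of any homomorphism of affine group schemes. The first example is obtained by inverting two Toeplitz operators, which makes the inclusion an epimorphism. It follows that Takeuchi's correspondence between Hopf subalgebras and normal subgroups is in general neither injective nor surjective.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the following pair of statements about a pretannakian category $\CC$, that is, a symmetric tensor category whose objects have finite length.

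\begin{itemize}
\item[(I)] Every commutative Hopf algebra in $\Ind\CC$ is faithfully flat over each of its Hopf subalgebras.
\item[(II)] Every closed normal subgroup of an affine group scheme in $\CC$ is the kernel of a homomorphism of affine group schemes.
\end{itemize}

For vector spaces both are classical. Together they give the bijection between Hopf subalgebras of $\OO(G)$ and closed normal subgroups of $G$; see \cite[Theorem 3.1 and \S\S4--5]{Ta}. The problem is whether they hold in every pretannakian category. We show that both can fail, even when $\CC$ is semisimple and the groups are commutative and of finite type.

The problem matters because of Deligne's reconstruction theorem \cite[\S8]{De1}, which describes a tensor category with a tensor functor to $\CC$ by means of an affine group scheme in $\CC$. Statements (I) and (II) are what allow one to read off tensor subcategories from normal subgroups. Coulembier isolates (I) as a hypothesis called (Hopf), and assumes it in order to show that monomorphisms of affine group schemes are closed immersions \cite[Lemma 7.1.3]{Co}. In \cite[\S2.3]{CEO}, faithful representations are defined only for categories in which that lemma is known to apply. The relation between normal subgroups and factor groups is discussed in \cite[\S3]{CS1}.

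The results available so far are positive. Masuoka treated super vector spaces \cite{Ma}. Coulembier proved (I) whenever $\CC$ has a tensor functor to a geometrically reductive and maximally nilpotent category \cite[Theorem 6.3.1]{Co}. Recent work in this direction includes \cite{CFNO}, on the higher Verlinde categories, and \cite{CS2}, on flatness over simple commutative algebras. Flatness over Hopf subalgebras is known to fail for \emph{noncommutative} Hopf algebras over a field, by Schauenburg \cite{Sc} and, with bijective antipodes, by Skryabin \cite{Sk}. We know of no earlier example of a pretannakian category in which (I) or (II) fails.

Our starting point is an idea of Chirv\u asitu \cite{Ch}. He observed that the universal maps into Hopf envelopes are epimorphisms, because they only adjoin convolution inverses and inverses are unique. Since a faithfully flat epimorphism is an isomorphism, such a map cannot be a faithfully flat proper inclusion. For commutative Hopf algebras the antipode is an involution, so something else has to be inverted. One needs operators whose locus of invertibility is a \emph{subgroup}.

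Toeplitz operators have this property. When a commutative algebra $U$ is the direct sum of two subalgebras, their invertibility amounts to a Wiener--Hopf factorization, and the product of two factorizable elements is factorizable. We therefore get a subgroup $W$ of the group $T$ of units of $U$, with $\OO(T)\to\OO(W)$ an epimorphism. For a finite-dimensional algebra $U$ over a field, $W$ is open in the connected group $T$, so $W=T$. In the Delannoy category of Harman, Snowden and Snyder \cite{HS,HSS}, we shall see that $W$ can be dense in $T$ and different from it.

Here is the plan of the paper.

Section~\ref{s:prelim} fixes conventions and recalls what we need about the Delannoy category.

In Section~\ref{s:epi} we work in an arbitrary pretannakian category. We adapt the argument of \cite{Ch}, sharpen its conclusion from failure of faithful flatness to failure of flatness, and construct the group $W$.

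Section~\ref{s:main} contains the main result, Theorem~\ref{t:main}. For a suitable algebra $U$ in the Delannoy category, $\OO(T)$ is a Hopf subalgebra of $\OO(W)$ over which $\OO(W)$ is not flat. Moreover, one of the two Wiener--Hopf factors is a proper closed subgroup $N$ of $T$ such that the only $N$-invariant functions on $T$ are the constants. Thus (I) and (II) both fail. We deduce that the Takeuchi correspondence fails in both directions, that commutative affine group schemes need not form an abelian category, and that a faithful representation need not generate the category of representations.

Section~\ref{s:last} collects some comments on the examples, and the questions that we leave open.

\section{Preliminaries}\label{s:prelim}

We fix an arbitrary field $k$. A \emph{tensor category} is a $k$-linear abelian rigid symmetric monoidal category with $\End(\one)=k$ and all objects of finite length. A \emph{tensor functor} is an exact $k$-linear symmetric monoidal functor. It is automatically faithful, and we extend it to ind-objects. General references are \cite{De1} and \cite{Co}.

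All algebras and Hopf algebras live in $\Ind\CC$ and are commutative. We call a morphism \emph{injective} or \emph{surjective} when its kernel or cokernel in $\Ind\CC$ is zero. The word \emph{epimorphism} refers to the category of algebras.

An \emph{affine group scheme} $G$ is a functor from algebras to groups represented by a Hopf algebra $\OO(G)$. It is of \emph{finite type} if $\OO(G)$ is a quotient of $\Sym X$ for some $X\in\CC$. We write $\Rep G$ for the tensor category of finite length $\OO(G)$-comodules, and recall that every comodule is the union of its finite length subcomodules. A subgroup $N$ is \emph{closed} if it is represented by a quotient of $\OO(G)$. In that case $\OO(G)^N$ is the subalgebra of invariants under right translation, that is, the equalizer of the two morphisms $\OO(G)\to\OO(G)\otimes\OO(N)$ given by $(g,n)\mapsto gn$ and $(g,n)\mapsto g$.

We now turn to the Delannoy category. Let $\Gamma$ be the group of order-preserving bijections of $\R$, and let $\R^{(n)}$ be the set of tuples $x_1<\dots<x_n$. By a \emph{$\Gamma$-set} we mean a finite disjoint union of sets $\R^{(n)}$ with $n\ge0$. This class is closed under finite products. The symbol $[\,\cdots]$ denotes $1$ or $0$ according as the enclosed condition holds or not.

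Let $f$ be a $\Gamma$-invariant function on $\Omega\times\Xi$ with values in a vector space, and let $\xi\in\Xi$. The stabilizer of $\xi$ has finitely many orbits $Z$ on $\Omega$. Each is an open cell on which $f(-,\xi)$ is constant, and one sets
\[
\int f(x,\xi)\,dx=\sum_Z(-1)^{\dim Z}f(Z,\xi).
\]
Thus a point or a nonempty compact interval has measure $1$, an open interval has measure $-1$, and a closed half-line has measure $0$.

\begin{theorem}[\cite{HS,HSS}]\label{t:del}
There is a semisimple tensor category $\DD$ over $k$, with an object $C(\Omega)$ for each $\Gamma$-set $\Omega$, having the following properties.

(a) Morphisms $C(\Omega)\to C(\Xi)$ are the $\Gamma$-invariant functions $\Xi\times\Omega\to k$. They are composed by multiplying and integrating over the middle variable.

(b) We have $C(\Omega\sqcup\Xi)=C(\Omega)\oplus C(\Xi)$, $C(\Omega\times\Xi)=C(\Omega)\otimes C(\Xi)$ and $C(\R^{(0)})=\one$. The tensor product of morphisms is the product of functions, and the symmetry exchanges the factors.

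(c) Each $C(\Omega)$ is self-dual, with pairing $[x=y]$. It is an algebra, with multiplication $[x=y=z]$ and unit the constant function $1$.

(d) Every object of $\DD$ is a direct summand of some $C(\Omega)$.
\end{theorem}

For an algebra $B$ in $\Ind\DD$ we put
\[
\Fun(\Omega,B)=\Hom(C(\Omega),B)=\Hom(\one,C(\Omega)\otimes B),
\]
and think of its elements as $B$-valued functions on $\Omega$. The second description makes this a commutative ring, and the usual operations on functions are available.

\begin{itemize}
\item Composing $f\in\Fun(\Omega,B)$ with a morphism $\varphi:C(\Xi)\to C(\Omega)$ gives a function on $\Xi$, which we write as $\xi\mapsto\int f(x)\varphi(x,\xi)\,dx$.
\item For an equivariant map $p:\Xi\to\Omega$, the choice $\varphi=[x=p(\xi)]$ gives the pullback along $p$. This is a ring homomorphism.
\item For $f\in\Fun(\Omega,B)$ and $g\in\Fun(\Xi,B)$, the composite
\[
C(\Omega)\otimes C(\Xi)\xrightarrow{f\otimes g}B\otimes B\to B
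\]
is the product $f(x)g(\xi)$ of the two pullbacks to $\Omega\times\Xi$.
\end{itemize}

If $B=C(Y)\otimes K$ for a $\Gamma$-set $Y$ and an ordinary commutative $k$-algebra $K$, then $\Fun(\Omega,B)$ is the ring of invariant $K$-valued functions on $\Omega\times Y$. The operations above then have their literal meaning, with $y\in Y$ as a parameter.

\section{Epimorphisms and Toeplitz operators}\label{s:epi}

In this section $\CC$ is any tensor category. We begin with the form of the idea from \cite[Proposition 2.1 and Theorem 3.2]{Ch} that we need.

\begin{lemma}\label{l:invert}
Let $A$ be an algebra, $X\in\CC$, and $\tau$ an endomorphism of the $A$-module $X\otimes A$. There is a finitely generated $A$-algebra $A[\tau^{-1}]$ such that a morphism $A\to B$ factors through $A[\tau^{-1}]$ if and only if $\tau\otimes_AB$ is invertible. The morphism $A\to A[\tau^{-1}]$ is an epimorphism.
\end{lemma}

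\begin{proof}
Endomorphisms of the $B$-module $X\otimes B$ correspond to morphisms $X\otimes X^*\to B$. Hence $A\otimes\Sym(X\otimes X^*)$ is the universal $A$-algebra equipped with such an endomorphism $\sigma$. Divide it by the ideal generated by the images of the morphisms corresponding to $\sigma\tau-1$ and $\tau\sigma-1$. A morphism from the quotient to $B$ consists of a morphism $A\to B$ and an inverse of $\tau\otimes_AB$. There is at most one inverse, which proves both claims.
\end{proof}

The first half of the next statement is the argument of \cite[Proposition 2.3]{Ch}. The second is an instance of the principle, due to Masuoka and Wigner \cite{MW}, that flatness over a Hopf subalgebra forces faithful flatness.

\begin{proposition}\label{p:nonflat}
Let $A$ be a proper Hopf subalgebra of $H$, and suppose that the inclusion is an epimorphism. Then $(H/A)\otimes_AH=0$, and $H$ is not flat over $A$.
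\end{proposition}

\begin{proof}
The algebra $H\otimes_AH$ is the pushout of the inclusion with itself, so both canonical morphisms $H\to H\otimes_AH$ are isomorphisms. In particular $A\otimes_AH\to H\otimes_AH$ is surjective. Putting $M=H/A$, we get $M\otimes_AH=0$.

Now $M$ is a nonzero $A$-module in the monoidal category of right $H$-comodules. Choose a nonzero subcomodule $V\subseteq M$ of finite length. The action $A\otimes V\to M$ corresponds to a nonzero morphism
\[
j:A\to M\otimes V^*,
\]
which is $A$-linear and $H$-colinear. Its kernel $I$ is a proper ideal of $A$, and
\[
\Delta(I)\subseteq(I\otimes H)\cap(A\otimes A)=I\otimes A.
\]
By the antipode axiom, $\eta\ve$ maps $I$ into $IA=I$. Since $I$ does not contain the unit and $\one$ is simple, $\ve$ vanishes on $I$. Then the identity map $(\ve\otimes\mathrm{id})\Delta$ vanishes on $I$ as well, so $I=0$.

Thus $j$ is injective. On the other hand $j\otimes_AH$ maps $H$ to $(M\otimes_AH)\otimes V^*=0$, so $H$ is not flat.
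\end{proof}

The following lemma plays the same role for statement (II). Subgroups satisfying its conclusion are called \emph{epimorphic}, and the argument is the classical one (see \cite{BB}).

\begin{lemma}\label{l:epimorphic}
Let $N$ be a closed subgroup of $G$ with $\OO(G)^N=\one$. If two homomorphisms from $G$ to an affine group scheme agree on $N$, then they are equal. In particular, a representation of $G$ which is trivial on $N$ is trivial.
\end{lemma}

\begin{proof}
Let $f,f':G\to G'$ agree on $N$, and put $q(g)=f(g)f'(g)^{-1}$. Then $q(gn)=q(g)$ for points $n$ of $N$, so $q^*:\OO(G')\to\OO(G)$ has image in $\one$. Hence $q$ is constant, with value $q(1)=1$. For the last claim take $G'=GL(V)$, where $V$ is the representation.
\end{proof}

We come to the construction. Let $U\in\CC$ be an algebra of finite length, and let $P$ be an idempotent endomorphism of the object $U$. We assume that
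\begin{equation}\label{e:split}
\begin{gathered}
U_+=\operatorname{im}P\ \text{ and }\ U_-=\ker P\ \text{ are closed under multiplication,}\\
\text{and the unit of $U$ lies in $U_-$.}
\end{gathered}
\end{equation}
For an algebra $B$, write $U(B)=\Hom(\one,U\otimes B)$, and similarly for $U_\pm$. Then $U(B)=U_+(B)\oplus U_-(B)$ is a commutative ring, and
\begin{equation}\label{e:meet}
(1+U_+(B))\cap U_-(B)=\{1\}.
\end{equation}
We define commutative group functors by
\begin{align*}
T(B)&=U(B)^\times,\\
N(B)&=\{a\in T(B)\mid a,a^{-1}\in1+U_+(B)\},\\
N'(B)&=\{b\in T(B)\mid b,b^{-1}\in U_-(B)\}.
\end{align*}
The algebra $\Sym(U^*\oplus U^*)$ represents pairs $(\psi,\psi')$ of elements of $U(B)$. So $T$ is represented by its quotient by the relation $\psi\psi'=1$, and we call $\psi\in T(\OO(T))$ the \emph{universal unit}. The subgroups $N$ and $N'$ are closed, being defined by linear conditions on $\psi$ and $\psi^{-1}$.

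An element $f\in U(B)$ acts on the $B$-module $U\otimes B$ by multiplication. Its \emph{Toeplitz operator} is the endomorphism
\[
\tau_f:\ U_+\otimes B\ \hookrightarrow\ U\otimes B\ \xrightarrow{\ f\ }\ U\otimes B\ \xrightarrow{\ P\ }\ U_+\otimes B.
\]
We set
\[
W(B)=\{f\in T(B)\mid\tau_f\text{ and }\tau_{f^{-1}}\text{ are invertible}\}.
\]
The factorization in the next proposition is the Wiener--Hopf factorization, in the algebraic form that goes back to Baxter \cite{Ba} and Atkinson \cite{At}.

\begin{proposition}\label{p:WH}
Multiplication $N\times N'\to T$ is an isomorphism onto $W$. Consequently $W$ is a commutative affine group scheme of finite type, and $\OO(T)\to\OO(W)$ is a morphism of Hopf algebras which is an epimorphism of algebras.
\end{proposition}

\begin{proof}
The multiplication map is a homomorphism, and it is injective on points by \eqref{e:meet}.

Let $f\in U(B)$. Multiplication by $a\in1+U_+(B)$ preserves $U_+\otimes B$, so $\tau_{fa}=\tau_f\tau_a$. Multiplication by $b\in U_-(B)$ preserves the kernel of $P$, so $Pb=PbP$ and $\tau_{bf}=\tau_b\tau_f$. Hence for $a\in N(B)$ and $b\in N'(B)$, the operator $\tau_{ab}=\tau_b\tau_a$ has inverse $\tau_{a^{-1}}\tau_{b^{-1}}$. The same applies to $(ab)^{-1}$, so $ab\in W(B)$.

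Conversely, let $f\in W(B)$. Put $u=-\tau_f^{-1}(Pf)\in U_+(B)$ and $a_1=1+u$. Then
\[
P(fa_1)=Pf+\tau_f(u)=0,
\]
so $b_1=fa_1$ lies in $U_-(B)$. In the same way there is $a_2\in1+U_+(B)$ with $b_2=f^{-1}a_2\in U_-(B)$. We have $a_1a_2=b_1b_2$, and by \eqref{e:meet} both sides equal $1$. Therefore $a_2\in N(B)$, $b_1\in N'(B)$ and $f=a_2b_1$.

So $W$ is a subgroup functor of $T$. By Lemma~\ref{l:invert}, applied twice, it is represented by the finitely generated algebra $\OO(T)[\tau_\psi^{-1}][\tau_{\psi^{-1}}^{-1}]$, and the morphism from $\OO(T)$ to this algebra is an epimorphism. It is a morphism of Hopf algebras by the Yoneda lemma.
\end{proof}

\section{A torus in the Delannoy category}\label{s:main}

From now on we work in $\DD$. Let $U=C(\R)$, so that $U(B)=\Fun(\R,B)$. Let $P:U\to U$ be the morphism $[x\le z]$. On $U(B)$ it acts by
\[
(Pf)(x)=\int[x\le z]\,f(z)\,dz.
\]
The image of $P$ is one of the three simple summands of $C(\R)$ found in \cite{HSS}.

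\begin{lemma}\label{l:baxter}
The morphism $P$ is idempotent and satisfies \eqref{e:split}.
\end{lemma}

\begin{proof}
A nonempty compact interval has measure $1$, so $\int[x\le y\le z]\,dy=[x\le z]$ and $P^2=P$. A closed half-line has measure $0$, so $P$ kills the unit.

Let $\mu$ be the multiplication of $U$. The identity of functions
\[
[x\le y]\,[x\le z]=[x\le y\le z]+[x\le z\le y]-[x\le y=z]
\]
says that, as morphisms $U\otimes U\to U$,
\[
\mu(P\otimes P)=P\mu(\mathrm{id}\otimes P)+P\mu(P\otimes\mathrm{id})-P\mu.
\]
The right-hand side takes values in $U_+$, so $U_+$ is closed under multiplication. Restricting the identity to $U_-\otimes U_-$ gives $P\mu=0$ there, so $U_-$ is closed under multiplication too.
\end{proof}

We thus have commutative affine group schemes of finite type $N\subseteq W\subseteq T$ in $\DD$, with $W\cong N\times N'$. Our main result is the following.

\begin{theorem}\label{t:main}
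Let $k$ be any field.

(a) The morphism $\OO(T)\to\OO(W)$ is an injective epimorphism which is not surjective. The Hopf algebra $\OO(W)$ is not flat over its Hopf subalgebra $\OO(T)$.

(b) The closed subgroup $N$ is different from $T$, and $\OO(T)^N=\one$. Every homomorphism from $T$ to an affine group scheme which is trivial on $N$ is trivial.

In particular, (I) and (II) both fail in $\DD$.
\end{theorem}

The proof needs a description of the functions on $T$ and a supply of points at which to evaluate them. We write $A=\OO(T)$.

A \emph{word} is a finite, possibly empty, sequence $w=(w_1,\dots,w_m)$ of nonzero integers. Its length is denoted by $|w|$. For $g\in T(B)$ we define $g^w\in\Fun(\R^{(m)},B)$ by
\[
g^w(x_1,\dots,x_m)=g(x_1)^{w_1}\cdots g(x_m)^{w_m}.
\]
In particular the universal unit gives morphisms $\psi^w:C(\R^{(|w|)})\to A$. For the empty word this is the unit of $A$.

\begin{lemma}\label{l:span}
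The morphism $\theta:\bigoplus_wC(\R^{(|w|)})\to A$ with components $\psi^w$ is surjective.
\end{lemma}

\begin{proof}
The algebra $A$ is generated by the images of $\psi,\psi^{-1}:C(\R)\to A$. It is therefore the sum of the images of the morphisms $C(\R^r)\to A$ given by the functions $\psi(x_1)^{\pm1}\cdots\psi(x_r)^{\pm1}$.

The object $C(\R^r)$ is the direct sum of the objects attached to the $\Gamma$-orbits in $\R^r$. Listing the distinct coordinates in increasing order identifies such an orbit with some $\R^{(n)}$. The restriction of our function to the orbit is then $\psi(z_1)^{v_1}\cdots\psi(z_n)^{v_n}$ for certain integers $v_i$. Let $w$ be the word obtained by deleting the zero entries of $(v_1,\dots,v_n)$. The restriction is the pullback of $\psi^w$ along a projection $\R^{(n)}\to\R^{(|w|)}$. As a morphism it factors through $\psi^w$, so its image lies in the image of $\theta$.
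\end{proof}

Since $\DD$ is semisimple, every $f\in\Fun(\Xi,A)$ lifts along $\theta$. That is,
\begin{equation}\label{e:expand}
f=\sum_w\psi^w\circ\varphi_w,
\end{equation}
where the $\varphi_w$ are invariant $k$-valued functions on $\R^{(|w|)}\times\Xi$, almost all of them zero. A point $g\in T(B)$ is a morphism $A\to B$ taking $\psi$ to $g$. We write $f(g)\in\Fun(\Xi,B)$ for its composite with $f$, so that
\begin{equation}\label{e:value}
f(g)(\xi)=\sum_w\int g^w(x)\,\varphi_w(x,\xi)\,dx.
\end{equation}

Next we choose the points. For $m\ge0$ put
\[
K_m=k[s_1^{\pm1},\dots,s_m^{\pm1},t^{\pm1}],\qquad B_m=C(\R^{(m)})\otimes K_m.
\]
Elements of $U(B_m)$ are invariant $K_m$-valued functions of $x\in\R$ and $y\in\R^{(m)}$. We define $d\in T(B_m)$ and, when $m\ge1$, also $e\in T(B_m)$, by
\[
d(x,y)=\prod_{i=1}^ms_i^{[x=y_i]},\qquad e(x,y)=t^{[x\le y_1]}.
\]

\begin{lemma}\label{l:points}
We have $d\in W(B_m)$ and $e\in N(B_m)$.
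\end{lemma}

\begin{proof}
The operator $P$ fixes $[x\le y_i]$ and kills $[x\ge y_i]$, again because compact intervals and closed half-lines have measures $1$ and $0$. For every unit $u$ of $K_m$ we therefore have
\begin{align*}
u^{[x\le y_i]}&=1+(u-1)[x\le y_i]\in1+U_+(B_m),\\
u^{[x\ge y_i]-1}&=u^{-1}\bigl(1+(u-1)[x\ge y_i]\bigr)\in U_-(B_m).
\end{align*}
Replacing $u$ by $u^{-1}$ gives the inverses of these elements, so they lie in $N(B_m)$ and $N'(B_m)$ respectively. This proves the claim about $e$. Their product is $u^{[x=y_i]}$, so $d\in W(B_m)$ by Proposition~\ref{p:WH}.
\end{proof}

\begin{lemma}\label{l:coeff}
Let $f$ be given by \eqref{e:expand}, with the $\varphi_w$ not all zero. Choose a word $w$ of maximal length $m$ with $\varphi_w\ne0$. Regard elements of $K_m$ as Laurent polynomials in $s_1,\dots,s_m$ over $k[t^{\pm1}]$. Then the coefficient of $s_1^{w_1}\cdots s_m^{w_m}$ in $f(d)(\xi,y)$ is $\varphi_w(y,\xi)$. If $m\ge1$, its coefficient in $f(de)(\xi,y)$ is $t^{w_1}\varphi_w(y,\xi)$.
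\end{lemma}

\begin{proof}
Fix $\xi$ and $y$, and use \eqref{e:value}. Let $v$ be a word with $\varphi_v\ne0$, so that $|v|\le m$, and let $x\in\R^{(|v|)}$. Then $d^v(x,y)$ is a monomial in the $s_i$, and $s_i$ occurs in it precisely when $y_i$ is a coordinate of $x$. All $m$ variables can occur only if $|v|=m$ and $x=y$. In that case the monomial is $s_1^{v_1}\cdots s_m^{v_m}$.

All the $w_i$ are nonzero. So the only contribution to the coefficient in question comes from $v=w$ and from the cell $\{y\}$, which has measure $1$. This proves the first claim. For the second, note that $(de)^v=d^ve^v$, that $e^v(x,y)$ is always a power of $t$, and that $e^w(y,y)=t^{w_1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We start with (b). The constant function $t$ lies in $N'(B_0)$ and is different from $1$. By \eqref{e:meet} it does not lie in $N(B_0)$, so $N\ne T$.

Let $f:C(\Xi)\to A$ be a nonzero morphism with image in $A^N$. Write it in the form \eqref{e:expand}, and choose $w$ and $m$ as in Lemma~\ref{l:coeff}. Suppose that $m\ge1$. Since $e\in N(B_m)$, we have $f(de)=f(d)$. Comparing coefficients gives
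\[
t^{w_1}\varphi_w=\varphi_w,
\]
which is impossible because $w_1\ne0$ and $\varphi_w\ne0$. Hence $m=0$, and $f$ factors through the unit of $A$. By Theorem~\ref{t:del}(d), $A^N$ is the sum of the images of such morphisms $f$, so $A^N=\one$. The remaining claim in (b) follows from Lemma~\ref{l:epimorphic}.

Now we prove (a). The morphism $A\to\OO(W)$ is an epimorphism by Proposition~\ref{p:WH}. Let $f:C(\Xi)\to A$ be any nonzero morphism. By Lemma~\ref{l:coeff}, $f(d)\ne0$ for a suitable $m$. By Lemma~\ref{l:points}, the morphism $A\to B_m$ corresponding to $d$ factors through $\OO(W)$. So the composite of $f$ with $A\to\OO(W)$ is nonzero. It follows from Theorem~\ref{t:del}(d) that $A\to\OO(W)$ is injective.

If it were also surjective, we would have $T=W\cong N\times N'$. The projection $T\to N'$ would then be trivial on $N$ without being trivial, contradicting (b). Thus $A$ is a proper Hopf subalgebra of $\OO(W)$, and Proposition~\ref{p:nonflat} shows that $\OO(W)$ is not flat over it.
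\end{proof}

We now draw some consequences. The \emph{Takeuchi correspondence} for $G$ sends a Hopf subalgebra $A'\subseteq\OO(G)$ to the kernel of $G\to\Spec A'$, which is a closed normal subgroup of $G$.

\begin{corollary}\label{c:main}
The following hold in $\DD$.

(a) The Takeuchi correspondence is not injective for $W$, and not surjective for $T$.

(b) The monomorphism $W\to T$ is not a closed immersion.

(c) The morphism $\OO(T)\to\OO(N)$ is a surjective, non-injective monomorphism of commutative Hopf algebras. The category of commutative affine group schemes is not abelian.

(d) The representation of $W$ on $U$ by multiplication has trivial kernel, but $\Rep W$ is not generated as a tensor category by $U$ and the trivial representations.
\end{corollary}

\begin{proof}
(a) The distinct Hopf subalgebras $\OO(T)$ and $\OO(W)$ of $\OO(W)$ both correspond to the trivial subgroup. The subgroup $N$ is normal in the commutative group $T$, and is not a kernel by Theorem~\ref{t:main}(b).

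(b) This is the non-surjectivity in Theorem~\ref{t:main}(a).

(c) By Theorem~\ref{t:main}(b) and Lemma~\ref{l:epimorphic}, $N\to T$ is an epimorphism of affine group schemes. It is also a closed immersion, hence a monomorphism, and it is not an isomorphism.

(d) The kernel is trivial because a point of $W$ is recovered from its action on $1$. Since $\OO(T)$ is a Hopf subalgebra of $\OO(W)$, the representations of $W$ which extend to $T$ are closed under direct sums, tensor products, duals and subquotients. They include $U$ and the trivial representations. Now let $W\cong N\times N'$ act on $U_-$ through $N'$, by multiplication. This representation is trivial on $N$ but not trivial, so by Lemma~\ref{l:epimorphic} it does not extend to $T$.
\end{proof}

The examples can also be transported to other categories.

\begin{corollary}
Statements (I) and (II) fail in every tensor category that receives a tensor functor from $\DD$. In particular, if $k$ is algebraically closed, every tensor category over $k$ is a tensor subcategory of one in which both fail.
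\end{corollary}

\begin{proof}
A tensor functor is exact and faithful, and it preserves tensor products and colimits. It therefore preserves the proper inclusion $\OO(T)\subset\OO(W)$ and the isomorphism $\OO(W)\cong\OO(W)\otimes_{\OO(T)}\OO(W)$ which expresses that the inclusion is an epimorphism. It also preserves the equality $\OO(T)^N=\one$ and the fact that $\OO(N)$ is a proper quotient of $\OO(T)$. Now apply Proposition~\ref{p:nonflat} and Lemma~\ref{l:epimorphic}. For the last claim, embed $\CC$ in the Deligne product $\CC\boxtimes\DD$.
\end{proof}

\section{Further remarks and questions}\label{s:last}

The failures above are not caused by any lack of semisimplicity of $T$.

\begin{remark}
By Lemma~\ref{l:coeff}, the morphism $\theta$ of Lemma~\ref{l:span} is also injective, so
\[
\OO(T)\cong\bigoplus_wC(\R^{(|w|)}).
\]
Each summand is a subcoalgebra, because $(gh)^w=g^wh^w$. The projection onto the summand $\one$ is therefore a normalized integral, and the usual averaging argument shows that $\Rep T$ is semisimple. Thus $T$ is a commutative linearly reductive group with a proper epimorphic closed subgroup, and $\OO(W)$ fails to be flat over a cosemisimple Hopf subalgebra.
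\end{remark}

The difference between $W$ and $T$ is invisible on the most obvious points.

\begin{example}
Let $B=C(\R^{(m)})\otimes K$, with $K$ an ordinary commutative $k$-algebra. An element of $T(B)$ is a step function with values in $K^\times$. It is a product of a constant and of functions $u^{[x\le y_i]}$ and $u^{[x=y_i]}$, so the proof of Lemma~\ref{l:points} gives $W(B)=T(B)$.

The factorization is not given by a polynomial formula, however. The values of $d$ are $1,s_1,\dots,s_m$, whereas its component in $N'$ takes the value $(s_1\cdots s_m)^{-1}$ to the left of $y_1$. The degree of this value is unbounded as $m$ grows.
\end{example}

Our construction uses the order on $\R$ in an essential way, through the splitting in Lemma~\ref{l:baxter}. We do not know whether anything similar happens in the best known tensor categories of superexponential growth, those of \cite{De2}.

\begin{question}
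Do (I) and (II) hold in Deligne's categories $\Rep S_t$ and $\Rep GL_t$ over $\mathbb C$, for $t\notin\mathbb Z$?
\end{question}

For vector spaces, a Hopf subalgebra of a finitely generated commutative Hopf algebra is finitely generated \cite{Ta}. The usual proof relies on (I), and both Hopf algebras in Theorem~\ref{t:main}(a) are finitely generated, so our example leaves the following open.

\begin{question}
Is every Hopf subalgebra of a finitely generated commutative Hopf algebra in $\Ind\DD$ finitely generated?
\end{question}

Finally, one would like to know how much of the classical correspondence survives.

\begin{problem}
For an affine group scheme of finite type in $\DD$, characterize the closed normal subgroups which are kernels, and the Hopf subalgebras over which its coordinate algebra is flat.
\end{problem}

\end{document}
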